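\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\I}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vv}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Edgeworth expansions for SDEs with measurable drifts]
{Edgeworth expansions in total variation for SDEs with measurable drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study additive functionals of ergodic, uniformly elliptic SDEs on $\R^d$ when
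the drift and the observable are only measurable. We prove the central limit
theorem in weighted total variation with the optimal rate $t^{-1/2}$, together
with Edgeworth expansions of every order that the recurrence of the drift
permits. No Cram\'er, non-lattice or Malliavin condition is assumed. Polynomial
ergodicity is allowed, and the exponent of the remainder is sharp. In the
settings where Bao and Hao obtained the Kolmogorov rate $t^{-1/4+\vv}$, the
expansion holds to all orders. The main step is a resolvent estimate showing that
the time integral of any non-constant observable is smoothing.
\end{abstract}
\maketitle

\section{Introduction and main results}

For an ergodic Markov process $(X_t)_{t\ge0}$ and a centered observable $f$, the
law of large numbers (LLN) and the central limit theorem (CLT) describe the
long-time behaviour of
\[
A_t:=\int_0^tf(X_v)\,\dd v .
\]
Bao and Hao \cite{BH}, building on Shirikyan \cite{Sh}, quantified both theorems
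for SDEs with irregular drifts. They obtained the almost sure rate $t^{-1/2+\vv}$
in the LLN and the Kolmogorov rate $t^{-1/4+\vv}$ in the CLT. Their drift is a
H\"older perturbation of a one-sided Lipschitz field or, in dimension one, is
piecewise locally Lipschitz. Their diffusion coefficient is Lipschitz, their
observable is locally H\"older, and their process is exponentially ergodic.

In the Kolmogorov distance, the exponent $1/2$ is already available from general
theory. See \cite{Bo} for Harris chains, \cite{HP} for geometrically ergodic
chains, and \cite{FHL} for continuous-time processes with a spectral gap.
Recently Jirak \cite{Ji1,Ji2} proved non-uniform and Wasserstein bounds of this
order under sharp weak dependence conditions. These frameworks include
lattice-valued sums, so they cannot give convergence in total variation or an
Edgeworth expansion without a further hypothesis.

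That hypothesis concerns the smoothness of the law of the functional. One-term
expansions hold under a non-lattice condition \cite{KM,FHL}. Longer expansions
hold under a conditional Cram\'er condition \cite{GH}, a Cram\'er condition on
regeneration blocks \cite{Ma,Je}, or a high-frequency spectral bound \cite{FL}.
Estimates for densities or in total variation assume an absolutely continuous
component; see \cite{BC} for independent summands and \cite{HL} for finite state
spaces. For diffusions, Kusuoka and Yoshida \cite{KY} obtain the smoothness from
Malliavin calculus, which needs smooth coefficients and a non-degenerate Malliavin
covariance. Fukasawa \cite{Fu} avoids Malliavin calculus for one-dimensional
diffusions by using their returns to a point. These two works are the closest to
ours. Neither method applies to measurable data in dimension $d\ge2$.

We show that for elliptic SDEs no smoothness hypothesis is needed, in any
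dimension. The three subsections below treat the LLN, the CLT (our main result),
and the optimality of the rates.

\subsection{LLN for SDEs with measurable drifts: the exact rate}
Consider the SDE on $\R^d$
\begin{equation}\label{sde}
\dd X_t=b(X_t)\,\dd t+\sigma(X_t)\,\dd W_t ,
\end{equation}
where $W$ is a $d$-dimensional Brownian motion. Put $a=\sigma\sigma^*$ and
\[
\Gamma_q(x):=2\langle x,b(x)\rangle+\operatorname{tr}a(x)
+(q-2)\frac{\langle x,a(x)x\rangle}{|x|^2}.
\]
The generator $\mathscr L$ of \eqref{sde} then satisfies
$\mathscr L|x|^q=\frac q2|x|^{q-2}\Gamma_q(x)$. We assume the following.
\begin{enumerate}
\item[$({\bf H}_\sigma)$] $\sigma$ is continuous, and
$\kappa^{-1}|y|^2\le\langle y,a(x)y\rangle\le\kappa|y|^2$ for some $\kappa\ge1$
and all $x,y\in\R^d$.
\item[$({\bf H}_b)$] $b$ is Borel and locally bounded, and
$\limsup_{|x|\to\infty}\Gamma_\beta(x)<0$ for some $\beta>4$.
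\end{enumerate}
By \cite[Chapter 10]{SV}, \eqref{sde} is weakly well posed and defines a strong
Markov, Feller process. We write $\P_x$ for its law and $P_t$ for its transition
kernel. With $V(x):=1+|x|^\beta$, It\^o's formula gives
\begin{equation}\label{lyap}
\E_xV(X_t)+c\int_0^t\E_x|X_v|^{\beta-2}\,\dd v\le V(x)+Ct .
\end{equation}
The Krylov--Bogoliubov theorem thus provides an invariant probability measure
$\mu$ with $\mu(|\cdot|^{\beta-2})<\infty$. It is unique and has full support
(Lemma \ref{harnack}). On the observable we assume:
\begin{enumerate}
\item[$({\bf H}_f)$] $f$ is Borel, $|f(x)|\le K_f(1+|x|)^p$ for some $p\ge0$ with
\[
r:=\frac{\beta}{p+2}>2,
\]
and $\mu(f)=0<\mu(|f|)$.
\end{enumerate}
Constants $c,C>0$ never depend on $t$ or on the starting point $x$.

\begin{remark}\label{rem1}
$({\bf H}_b)$ is a polynomial recurrence condition of the type used in \cite{Ve}.
It allows drifts of size $1/|x|$. If $\langle x,b(x)\rangle\to-\infty$, it holds
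for every $\beta$, so $r$ may be taken arbitrarily large. This covers all three
settings of \cite{BH}, where $\langle x,b(x)\rangle\le C-c|x|^2$. Every non-zero
centered observable considered there satisfies $({\bf H}_f)$.
\end{remark}

\begin{theorem}\label{LLN}
Assume $({\bf H}_\sigma)$, $({\bf H}_b)$ and $({\bf H}_f)$. There is
$\sigma_*\in(0,\infty)$ such that, for every $x\in\R^d$,
\[
\limsup_{t\to\infty}\frac{\pm A_t}{\sqrt{2t\log\log t}}=\sigma_*
\qquad\P_x\text{-a.s.}
\]
\end{theorem}

\begin{remark}
The exact rate in the LLN is therefore $(t^{-1}\log\log t)^{1/2}$. Laws of the
iterated logarithm for ergodic Markov processes are classical \cite{Bh}. We
include this one because it follows at once from the construction needed for the
main theorem.
\end{remark}

\subsection{CLT for SDEs with measurable drifts: expansions in total variation}
Let $\mathcal L_{t,x}$ be the law of $\bar A_t:=A_t/(\sigma_*\sqrt t)$ under
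$\P_x$, and let $\varphi$ be the standard normal density. For a signed measure
$\gamma$ on $\R$, set $\|\gamma\|_s:=\int(1+|z|^s)\,|\gamma|(\dd z)$. We identify
a density with the measure it defines.

\begin{theorem}\label{CLT}
Assume $({\bf H}_\sigma)$, $({\bf H}_b)$ and $({\bf H}_f)$, and let
$k=\lfloor r\rfloor$. There are polynomials $Q^x_j$, $1\le j\le k-2$, of degree at
most $3j$ and with coefficients bounded by $CV(x)$, with the following property.
Put
\[
\Psi^{n}_{t,x}:=\Big(1+\sum_{j=1}^nt^{-j/2}Q_j^x\Big)\varphi .
\]
Then for every $s\in(2,r)$,
\begin{equation}\label{main}
\big\|\mathcal L_{t,x}-\Psi^{k-2}_{t,x}\big\|_s\le C_sV(x)\,t^{-(s-2)/2},
\qquad t\ge1,\ x\in\R^d .
\end{equation}
In particular, for every integer $n$ with $0\le n<r-3$,
\begin{equation}\label{main2}
\big\|\mathcal L_{t,x}-\Psi^{n}_{t,x}\big\|_s\le C_sV(x)\,t^{-(n+1)/2},
\qquad t\ge1,\ x\in\R^d .
\end{equation}
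\end{theorem}

\begin{remark}
For $n=0$, \eqref{main2} is a Berry--Esseen bound of order $t^{-1/2}$ in total
variation. By Remark \ref{rem1}, under the hypotheses of \cite{BH} the estimate
\eqref{main2} holds for all $n$ and $s$, with $\beta$ chosen large enough. Since
$s>2$, \eqref{main} gives $\sigma_*^2=\lim_{t\to\infty}t^{-1}\E_xA_t^2$. The case
of zero asymptotic variance, treated separately in \cite{BH}, thus occurs only
for $f=0$.

Continuous time is essential. If $f$ is the centered indicator of a ball, then
$\sum_{j\le n}f(X_j)$ is lattice-valued and does not converge in total variation
after normalization. For this $f$, even $A_t$ has an atom for every $t$ when $X$
starts inside the ball.
\end{remark}

\subsection{Optimality of the rates}
The lower bounds hold already in the Kolmogorov norm
$\|\gamma\|_{\rm K}:=\sup_z|\gamma((-\infty,z])|$.

\begin{theorem}\label{sharp}
\begin{enumerate}
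\item Assume $({\bf H}_\sigma)$, $({\bf H}_b)$ and $({\bf H}_f)$ with $r>3$. Then
$R_f(x):=\lim_{t\to\infty}\E_xA_t$ exists, and
\[
Q_1^x(z)=\sigma_*^{-1}R_f(x)z+c_3(z^3-3z)
\]
with $c_3\in\R$ independent of $x$. The set $\{R_f\ne0\}$ has positive
$\mu$-measure, and for every $x$ in it
$\lim_{t\to\infty}\sqrt t\,\|\mathcal L_{t,x}-\varphi\|_{\rm K}>0$.
\item Let $p\ge0$, $r_0>2$ and $\beta_0=r_0(p+2)$. Take $d=1$, $\sigma=1$,
\[
b(x)=-\frac{\beta_0-1}{2x}\I_{\{|x|\ge1\}},\qquad
f(x)=\operatorname{sgn}(x)|x|^p\I_{\{|x|>1\}} .
\]
Then Theorem \ref{CLT} applies with every $r\in(2,r_0)$. If $\Psi_t/\varphi$ is any
fixed polynomial in $z$ and $t^{-1/2}$, then for every $s>r_0$
\[
t^{(s-2)/2}\,\|\mathcal L_{t,0}-\Psi_t\|_{\rm K}\to\infty\qquad(t\to\infty).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
By (2), the range $s<r$ in \eqref{main} is optimal up to its endpoint. In this
family the rate $t^{-1/2}$ holds for $\beta_0>3(p+2)$ and fails for
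$\beta_0<3(p+2)$. We do not treat the borderline case.
\end{remark}

Section \ref{s2} proves a minorization for the triple (position, time,
functional), derives regeneration cycles from it, and proves Theorem \ref{LLN}.
Section \ref{s3} proves Theorem \ref{CLT} by Fourier analysis of these cycles.
Section \ref{s4} proves Theorem \ref{sharp}.

\section{Proof of Theorem \ref{LLN}}\label{s2}

In Sections \ref{s2} and \ref{s3} we assume $({\bf H}_\sigma)$, $({\bf H}_b)$ and
$({\bf H}_f)$. Everything rests on the next proposition. Joint minorizations of a
chain and its additive component are a standing hypothesis in Ney and Nummelin
\cite{NN}. Here we prove one, and its additive part is uniformly distributed.

\begin{proposition}\label{minor}
There exist $\vv_0>0$, a Borel set $\mathcal C$ with $\mu(\mathcal C)>0$, a
compactly supported probability measure $\nu$ on $\R^d$, and non-degenerate compact
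intervals $J=[j_0,j_1]\subset(0,\infty)$ and $I\subset\R$ with the following
property. If $\vartheta$ is uniform on $J$ and independent of $X$, and $\mathsf u$
is the uniform law on $J\times I$, then
\begin{equation}\label{min}
\P_x\big(X_\vartheta\in\dd y,\ (\vartheta,A_\vartheta)\in\dd z\big)
\ge\vv_0\I_{\mathcal C}(x)\,\nu(\dd y)\,\mathsf u(\dd z),\qquad x\in\R^d .
\end{equation}
\end{proposition}

We need two lemmas. The first is a form of the parabolic Harnack inequality.

\begin{lemma}\label{harnack}
For every $R\ge1$ there is $C_R\ge1$ such that, for $|x|,|y|\le R$,
\begin{align}
P_h(x,\cdot)&\le C_RP_{2h}(x,\cdot),&&0<h\le1,\label{H1}\\
P_v(x,\cdot)&\le C_RP_t(y,\cdot),&&R^{-1}\le v\le t-R^{-1},\quad t\le R.\label{H2}
\end{align}
The invariant probability measure $\mu$ is unique, has full support, and is
equivalent to $P_t(x,\cdot)$ for all $t>0$ and $x\in\R^d$.
\end{lemma}

\begin{proof}
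The theorem of Krylov and Safonov \cite{KS} states the following. Let $\rho\le1$,
and let $u\ge0$ be a $W^{1,2}_{d+1}$ solution of $\partial_tu=\mathscr Lu$ in
$(t_0,t_0+2\rho^2)\times B_\rho(x)$. Then
\[
u(t_0+\rho^2,x)\le Cu(t_0+2\rho^2,y)\qquad\text{for }|y-x|\le\rho/2,
\]
where $C$ depends only on $d$, $\kappa$ and a bound for $|b|$ on $B_\rho(x)$.

Let $0\le g\in C_c^\infty$ and let $n$ be large. By \cite[Theorem IV.9.1]{LSU},
the Cauchy--Dirichlet problem in $B_n(0)$ with initial value $g$ and zero lateral
values has a $W^{1,2}_q$ solution $u_n$, $q>d+2$. The It\^o--Krylov formula
\cite[Section 2.10]{Kr} gives
$u_n(t,x)=\E_x[g(X_t);\sup_{v\le t}|X_v|<n]$, which increases to $P_tg(x)$. So the
displayed inequality holds for $u=P_tg$. Taking $t_0=0$ and $\rho^2=h$ gives
\eqref{H1}. Applying it $N=\lceil16R^3\rceil$ times along the segment from $x$ to
$y$, with $\rho^2=(t-v)/N$, gives \eqref{H2}.

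Let $\mu$ be any invariant probability measure. If $\mu(B)=0$, then
$P_{t+1}(y,B)=0$ for some $y$, so $P_t(x,B)=0$ by \eqref{H2}. If $P_t(x,B)=0$,
then $P_{t/2}(\cdot,B)\equiv0$, so $\mu(B)=0$. Uniqueness now follows from Doob's
theorem. Finally, a ball $B$ centered at $x$ has $P_t(x,B)>0$ for small $t$, so
$\mu(B)>0$.
\end{proof}

For $\zeta=(\eta,\xi)\in\R^2$, put $\Theta_t=\eta t+\xi A_t$ and
\[
P^\zeta_tg(x):=\E_x\big[\e^{i\Theta_t}g(X_t)\big],\qquad
\mathcal R_\zeta:=\int_0^\infty\e^{-t}P_t^\zeta\,\dd t .
\]
These are contractions of the complex space $L^2(\mu)$, and $(P_t^\zeta)$ is a
semigroup. We write $\|\cdot\|$ for the norm of $L^2(\mu)$ and for the operator
norm.

The second lemma is the central estimate. At suitable times $h$ and $2h$ the phase
$\e^{i\Theta}$ is close to $-1$ and to $1$, while by \eqref{H1} the laws of $X_h$
and $X_{2h}$ overlap. This forces cancellation. The choice of a half period is in
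the spirit of Kato's criterion for holomorphic semigroups \cite{Ka}.

\begin{lemma}\label{resolvent}
There are Borel sets $E_0,E_1$ of positive $\mu$-measure such that
\[
\|\I_{E_0}\mathcal R_\zeta\I_{E_1}\mathcal R_\zeta\|\le C(1+|\zeta|)^{-1/2},
\qquad\zeta\in\R^2 .
\]
\end{lemma}

\begin{proof}
Since $f$ is not $\mu$-a.e.\ constant, its essential range contains two points
$f_0\ne f_1$. Choose $c_0>0$ with $\max_j|\eta+\xi f_j|\ge c_0|\zeta|$ for all
$\zeta$, and put $\delta=c_0/(4\pi)$. Choose $R$ so that both sets
$\{|x|\le R,\ |f(x)-f_j|<\delta\}$ have positive measure.

By Lebesgue's differentiation theorem, every path satisfies
$(A_{t+h}-A_t)/h\to f(X_t)$ as $h\downarrow0$ for a.e.\ $t$. Fubini's theorem and
stationarity give
\begin{equation}\label{local}
A_h/h\to f(X_0)\quad\text{as }h\downarrow0,\qquad\P_\mu\text{-a.s.}
\end{equation}
Hence there are $h_0\in(0,1]$ and sets $E_j\subset\{|x|\le R\}$ of positive
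measure such that
\begin{equation}\label{Ej}
\P_x\big(|A_h-hf_j|>\delta h\big)\le\frac1{4C_R},\qquad x\in E_j,\ 0<h\le2h_0 .
\end{equation}

Let $g\in L^2(\mu)$, let $u$ be a Borel version of $\mathcal R_\zeta g$, and put
\[
D_h(x):=\E_x\big|\e^{i\Theta_h}u(X_h)-u(x)\big|^2 .
\]
From $u=\e^{-h}P_h^\zeta u+\int_0^h\e^{-t}P_t^\zeta g\,\dd t$ we get
$\|u-P_h^\zeta u\|\le2h\|g\|$. By stationarity,
\begin{equation}\label{energy}
\mu(D_h)=2\Re\langle u-P_h^\zeta u,u\rangle_{L^2(\mu)}\le4h\|g\|^2,\qquad h>0.
\end{equation}

We may assume $|\zeta|\ge\pi/(c_0h_0)$. Pick $j$ with
$|\eta+\xi f_j|\ge c_0|\zeta|$, set $h=\pi/|\eta+\xi f_j|\le h_0$, and fix
$x\in E_j$. For $l=1,2$, on the event $\{|A_{lh}-lhf_j|\le\delta lh\}$ we have
$|\e^{-i\Theta_{lh}}-(-1)^l|\le2\delta h|\xi|\le\frac12$. On that event, therefore,
\begin{equation}\label{phase}
\big|\e^{i\Theta_{lh}}u(X_{lh})-u(x)\big|
\ge\big|u(X_{lh})-(-1)^lu(x)\big|-\tfrac12|u(x)| .
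\end{equation}
Let $B=\{y:\Re(u(y)\overline{u(x)})\ge0\}$. The right side of \eqref{phase} is at
least $\frac12|u(x)|$ if $l=1$ and $X_h\in B$, and also if $l=2$ and
$X_{2h}\notin B$. By \eqref{H1}, either $P_h(x,B)\ge\frac12$ or
$P_{2h}(x,B^c)\ge1/(2C_R)$. In both cases \eqref{Ej} gives
\[
D_h(x)+D_{2h}(x)\ge\frac{|u(x)|^2}{16C_R}.
\]
Integrating over $E_j$ and using \eqref{energy}, we obtain
$\|\I_{E_j}\mathcal R_\zeta\|^2\le192C_Rh\le C/|\zeta|$. The other factor has norm
at most one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{minor}]
Let $0=S_0<S_1<\cdots$ be the points of a unit-rate Poisson process independent
of $X$. Put $\Xi_n=X_{S_n}$ and $Z_n=(S_n,A_{S_n})$, so that
$\mathcal R_\zeta g(x)=\E_x[\e^{i\zeta\cdot Z_1}g(\Xi_1)]$. By Lemma
\ref{harnack} we can disintegrate
\[
\P_\mu(\Xi_0\in\dd x,\ \Xi_1\in\dd y,\ Z_1\in\dd z)
=\mu(\dd x)\mu(\dd y)\,\mathsf n(x,y;\dd z),
\]
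where the total mass $\mathsf n(x,y;\R^2)$ lies in $(0,\infty)$.

\emph{Step 1: a component with a continuous density.} Put
$\chi(x,y)=1\wedge\mathsf n(x,y;\R^2)^{-1}$ and
\[
\omega=\chi(\Xi_0,\Xi_1)\prod_{l=1}^5\I_{E_0}(\Xi_{2l-1})\I_{E_1}(\Xi_{2l})\in[0,1].
\]
Then $\E_\mu\omega>0$, and we can write
\[
\E_\mu[\omega;\ \Xi_0\in\dd x,\ \Xi_{11}\in\dd y,\ Z_{11}\in\dd z]
=\mu(\dd x)\mu(\dd y)\,\mathsf k(x,y;\dd z).
\]
Let hats denote Fourier transforms in $z$. Let $\mathcal N_\zeta$ be the integral
operator on $L^2(\mu)$ with kernel $\chi(x,y)\hat{\mathsf n}(x,y;\zeta)$. This
kernel is bounded by one, so $\mathcal N_\zeta$ has Hilbert--Schmidt norm at most
one. By the Markov property, $\hat{\mathsf k}(x,y;\zeta)$ is the kernel of
$\mathcal N_\zeta(\I_{E_0}\mathcal R_\zeta\I_{E_1}\mathcal R_\zeta)^5$. Lemma
\ref{resolvent} therefore gives
\[
\int_{\R^2}\|\hat{\mathsf k}(\cdot,\cdot;\zeta)\|_{L^2(\mu\otimes\mu)}\,\dd\zeta
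\le C\int_{\R^2}(1+|\zeta|)^{-5/2}\,\dd\zeta<\infty .
\]
So for a.e.\ $(x,y)$ the measure $\mathsf k(x,y;\cdot)$ has an integrable Fourier
transform, and hence a continuous density. It is non-zero on a set of positive
measure. Since there are countably many rational squares, we find $c,\ell>0$,
$z_0\in\R^2$ and a set $D$ with $(\mu\otimes\mu)(D)>0$ such that
\[
\mathsf k(x,y;\dd z)\ge c\,\I_{z_0+[-2\ell,2\ell]^2}(z)\,\dd z,\qquad(x,y)\in D .
\]

\emph{Step 2: passing to a product set.} We adapt the classical construction of
small sets \cite[Section 5.2]{MT}. Cover $\R^2$ by countably many squares
$z_1+[-\ell,\ell]^2$. For one of them and some $c'>0$, the set
$D'=\{(y,y'):\mathsf n(y,y';z_1+[-\ell,\ell]^2)\ge c'\}$ satisfies
\[
\mu^{\otimes3}\{(x,y,y'):(x,y)\in D,\ (y,y')\in D'\}>0 .
\]
For these triples, $\mathsf k(x,y;\cdot)*\mathsf n(y,y';\cdot)$ dominates $cc'$
times Lebesgue measure on $\Sigma:=z_0+z_1+[-\ell,\ell]^2$.

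By martingale convergence, for almost every such triple $(x,y)$ is a dyadic density
point of $D$ and $(y,y')$ is one of $D'$, with respect to $\mu\otimes\mu$. So there
are dyadic cubes $K,K',K''$ of positive $\mu$-measure such that $D$ fills more than
$3/4$ of $K\times K'$ and $D'$ fills more than $3/4$ of $K'\times K''$. Let
$\mathcal C\subset K$ consist of the points whose $D$-section fills more than $3/4$
of $K'$. Define $\mathcal C'\subset K''$ in the same way from $D'$. Both sets have
positive measure, and for $x\in\mathcal C$, $y'\in\mathcal C'$,
\[
\mu\{y:(x,y)\in D,\ (y,y')\in D'\}\ge\tfrac12\mu(K').
\]
The Markov property at $S_{11}$ now gives, for $\mu$-a.e.\ $x\in\mathcal C$,
\[
\P_x(\Xi_{12}\in\dd y',\ Z_{12}\in\dd z)
\ge\tfrac12cc'\mu(K')\,\I_{\mathcal C'}(y')\mu(\dd y')\,\I_\Sigma(z)\,\dd z .
\]
Remove the exceptional null set from $\mathcal C$. As $S_{12}>0$, the square
$\Sigma$ contains a rectangle $J\times I$ with $J\subset(0,\infty)$. Since $S_{12}$
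is independent of $X$ and has a bounded density, \eqref{min} follows with
$\nu=\mu(\cdot\,|\,\mathcal C')$.
\end{proof}

We next apply the splitting technique of Athreya--Ney \cite{AN} and Nummelin
\cite{Nu} to \eqref{min}.

\begin{proposition}\label{cycles}
On an extension of the probability space there are random times
$0=T_{-1}<T_0<T_1<\cdots$ such that the variables
\[
\tau_j=T_j-T_{j-1},\qquad Y_j=A_{T_j}-A_{T_{j-1}},\qquad
U_j=\int_{T_{j-1}}^{T_j}(1+|X_v|)^p\,\dd v
\]
have the following properties under every $\P_x$.
\begin{enumerate}
\item $\tau_j=\tau_j'+\tau_j''$ and $Y_j=Y_j'+Y_j''$, where $\tau_j'\ge0$,
$\tau_j''$ is uniform on $J$ and $Y_j''$ is uniform on $I$. The random elements
$(\tau_j',Y_j')$, $\tau_j''$, $Y_j''$, $j\ge0$, are mutually independent.
\item For $j\ge0$, the path $X_{T_j+\cdot}$, together with the variables of index
greater than $j$, is independent of the variables in $(1)$ of index at most $j$.
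It is distributed as the whole construction under $\P_\nu$.
\item $\E_xU_0^r\le CV(x)$. Hence also $\E U_1^r<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\vartheta_n$ be uniform on $J$ and $\upsilon_n$ uniform on $[0,1]$, all
independent of each other and of $X$. Now put $S_n=\vartheta_1+\dots+\vartheta_n$
and $Z_n=(S_n,A_{S_n})$. Let $\mathscr G_n$ be generated by $X_{\cdot\wedge S_n}$
and $(\vartheta_l,\upsilon_l)_{l\le n}$. Let $\psi(x;y,z)\in[0,1]$ be a jointly
measurable density of the right side of \eqref{min} with respect to the left side.
Call step $n$ \emph{marked} if
$\upsilon_n<\psi(X_{S_{n-1}};X_{S_n},Z_n-Z_{n-1})$. Then
\begin{equation}\label{mark}
\P_x\big(n\text{ marked},\ X_{S_n}\in\dd y,\ Z_n-Z_{n-1}\in\dd z\,\big|\,
\mathscr G_{n-1}\big)=\vv_0\I_{\mathcal C}(X_{S_{n-1}})\,\nu(\dd y)\mathsf u(\dd z).
\end{equation}
Let $N$ be the first marked step; we show below that it is finite. Set $T_0=S_N$,
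$(\tau_0',Y_0')=Z_{N-1}$ and $(\tau_0'',Y_0'')=Z_N-Z_{N-1}$. Since
$\{N\ge n\}\in\mathscr G_{n-1}$, \eqref{mark} shows that $Z_{N-1}$, $Z_N-Z_{N-1}$
and $X_{S_N}$ are independent, the last two having laws $\mathsf u$ and $\nu$.
Repeating at the later marked steps and using the Markov property gives (1) and (2).

For (3) we first use a supermartingale of the kind familiar from passage-time
estimates \cite{MW,Ve}. Choose $R\ge1$ and $c_1>0$ with $\Gamma_\beta\le-c_1$ on
$\{|x|\ge R\}$. Let $\varsigma=\inf\{t:|X_t|\le R\}$, $q=p+2$ and
$\Phi_t=|X_t|^q+c_1\int_0^t|X_v|^p\,\dd v$. Since $\Phi_t\ge|X_t|^q$ and
$rq=\beta$, It\^o's formula bounds the drift of $\Phi_t^r$ before $\varsigma$ by
\[
r\Phi_t^{r-1}|X_t|^p\Big(\frac q2\Gamma_q(X_t)
+\frac{(r-1)q^2}2\frac{\langle X_t,a(X_t)X_t\rangle}{|X_t|^2}+c_1\Big)
=r\Phi_t^{r-1}|X_t|^p\Big(\frac q2\Gamma_\beta(X_t)+c_1\Big)\le0 .
\]
Hence $\E_x(c_1\int_0^\varsigma|X_v|^p\,\dd v)^r\le|x|^\beta$, and in particular
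$\varsigma<\infty$.

Let $M=\min\{n:S_n\ge\varsigma+1\}$, a $(\mathscr G_n)$-stopping time. Call the
steps $1,\dots,M+1$ a \emph{trial}, and call it successful if step $M+1$ is marked.
Its cost is $\Delta_1=\int_0^{S_{M+1}}(1+|X_v|)^p\,\dd v$. Both $S_M-\varsigma$ and
$S_{M+1}-\varsigma$ lie in $[1,1+2j_1]$. Condition on $(\vartheta_n)$ and apply the
strong Markov property at $\varsigma$. Then \eqref{H2}, \eqref{lyap} and
$P_{1/2}(0,\mathcal C)>0$ give, for all $x$,
\[
\P_x(X_{S_M}\in\mathcal C)\ge c,\qquad\E_xV(X_{S_{M+1}})\le C,\qquad
\E_x\Delta_1^r\le CV(x).
\]
By \eqref{mark}, a trial succeeds with probability at least $c\vv_0$ from any
starting point. Run trials one after another, with costs $\Delta_l$. For $l\ge2$,
the last two bounds show that the conditional $r$-th moment of $\Delta_l$ given the
first $l-2$ trials is at most $C$. So
\[
\E_x[\Delta_l^r;\text{ the first $l-1$ trials fail}]\le C(1-c\vv_0)^{l-2}.
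\]
As $U_0$ is at most the total cost up to the first success, Minkowski's inequality
gives (3). It also gives $N<\infty$.
\end{proof}

We shall often use $\tau_j\le U_j$ and
$\sup_{T_{j-1}\le t\le T_j}|A_t-A_{T_{j-1}}|\le K_fU_j$. Put $m:=\E\tau_1$.

\begin{proof}[Proof of Theorem \ref{LLN}]
The pairs $(\tau_j,Y_j)_{j\ge1}$ are i.i.d., so $T_n/n\to m$ a.s. By the
Borel--Cantelli lemma, $U_n/\sqrt n\to0$ a.s. Thus $A_t/t\to\E Y_1/m$ under every
$\P_x$, and so under $\P_\mu$. Birkhoff's theorem and $\mu(f)=0$ give $\E Y_1=0$.
Define
\[
\sigma_*^2:=\E Y_1^2/m\ge\operatorname{Var}(Y_1'')/m>0 .
\]
The Hartman--Wintner theorem for $Y_1+\dots+Y_n$, with $T_n/n\to m$ and
$U_n/\sqrt n\to0$, finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{CLT}}\label{s3}

Deriving expansions from regeneration cycles goes back to \cite{Bo,Ma,Je,Fu}. We
treat low frequencies by a truncated renewal equation. High frequencies are
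controlled by the uniform summands $Y_j''$, as in the independent case \cite{BC}.

\begin{proposition}\label{low}
There are functions $\Lambda$ and $H_x$, analytic on a disc around $0$ that does
not depend on $x$, and with real Taylor coefficients, such that
\[
\Lambda(w)=\tfrac12\sigma_*^2w^2+O(w^3),\qquad H_x(0)=1,\qquad|H_x|\le CV(x).
\]
For every small $\vv>0$, all $t\ge t_0(\vv)$ and $|\xi|\le t^{-1/2+\vv}$, they
satisfy
\[
\big|\E_x\e^{i\xi A_t}-H_x(i\xi)\e^{t\Lambda(i\xi)}\big|
\le CV(x)\,t^{1-r/2+2r\vv}.
\]
\end{proposition}

\begin{proof}
Put $w=i\xi$, $L=t^{1/2-2\vv}$ and $\varrho=1/L$. Then $|w|\le t^{-\vv}\varrho$,
and the claimed error is $CV(x)t\varrho^r$. We take $\vv$ so small that
$t\varrho^r\to0$, and $t$ large.

\emph{Step 1: the renewal equation.} For $v\ge0$, let $\mathcal S_v$ be the event
that for some $j\ge2$
\[
T_j\le v<T_{j+1},\qquad v-T_j\le L,\qquad\tau_0',\dots,\tau_j'\le L .
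\]
Put $M(v)=\E_x[\e^{wA_v};\mathcal S_v]$. Every cycle lasts at least $j_0$, and
$t>3L$. So $\mathcal S_t$ occurs if $\tau_j\le L$ for all $j\le t/j_0$. Hence
\begin{equation}\label{trunc}
|\E_x\e^{wA_t}-M(t)|\le CV(x)t\varrho^r .
\end{equation}
Define the entire functions
\begin{gather*}
F(\lambda)=\E[\e^{wY_1-\lambda\tau_1};\tau_1'\le L],\qquad
F_x(\lambda)=\E_x[\e^{wY_0-\lambda\tau_0};\tau_0'\le L],\\
G(\lambda)=\E_\nu\int_0^{\tau_0\wedge L}\e^{wA_v-\lambda v}\,\dd v .
\end{gather*}
They are the Laplace transforms of bounded, compactly supported functions $g_1$,
$g_0$ and $g(v)=\I_{[0,L]}(v)\E_\nu[\e^{wA_v};\tau_0>v]$, respectively. By
Proposition \ref{cycles}, $M=\sum_{j\ge2}g_0*g_1^{*j}*g$ at every point. The sum is
locally finite, so $M$ is continuous. Its Laplace transform is
\[
\widetilde M=\frac{F_xF^2G}{1-F},\qquad\Re\lambda>0 .
\]
For $\Re\lambda\ge-\varrho$ we have $|F_x|+|G|\le C$. Since $\tau_1''$ is
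independent of $(\tau_1',Y_1)$, we also have there
\begin{equation}\label{Fbound}
|F(\lambda)|\le(1+C\varrho)\,\big|\E\e^{-\lambda\tau_1''}\big|\le\frac C{1+|\lambda|}.
\end{equation}

\emph{Step 2: the pole.} Let $\Re\lambda\ge-\varrho$. Taylor's formula and
$\E U_1^2<\infty$ give
\[
|1-F(\lambda)-m\lambda|\le C(|\lambda|^2+\varrho^2+|w|).
\]
For a small constant $\rho_0>0$, this is at most $m|\lambda|/2$ whenever
$\varrho\le|\lambda|\le\rho_0$. Since $\tau_1''$ is uniform on $J$,
\[
\sup\big\{|\E\e^{-\lambda\tau_1''}|:\Re\lambda\ge0,\ |\lambda|\ge\rho_0/2\big\}<1 .
\]
Replacing $\lambda$ by $\lambda+\varrho$ changes $\E\e^{-\lambda\tau_1''}$ by
$O(\varrho)$. So \eqref{Fbound} gives $|F(\lambda)|\le1-c$ for $|\lambda|\ge\rho_0$.
Thus $|1-F|\ge c\varrho$ on $\{\Re\lambda\ge-\varrho,\ |\lambda|\ge\varrho\}$. By
Rouch\'e's theorem, $1-F$ has exactly one zero $\lambda_*$ in
$\{|\lambda|<\varrho\}$, and it is simple.

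Invert the Laplace transform on $\Re\lambda=1$ and move the contour to
$\Re\lambda=-\varrho$. Both steps are justified by \eqref{Fbound}. We obtain
\begin{equation}\label{residue}
M(t)=\frac{F_x(\lambda_*)G(\lambda_*)}{-F'(\lambda_*)}\,\e^{t\lambda_*}
+O(L\e^{-t/L}).
\end{equation}

\emph{Step 3: removing the truncation.} Introduce the following polynomials in
$(w,\lambda)$, which do not depend on $t$:
\begin{gather*}
\mathsf F=\sum_{l=0}^k\frac{\E(wY_1-\lambda\tau_1)^l}{l!},\qquad
\mathsf F_x=\sum_{l=0}^k\frac{\E_x(wY_0-\lambda\tau_0)^l}{l!},\\
\mathsf G=\sum_{l=0}^{k-1}\frac1{l!}\,\E_\nu\int_0^{\tau_0}(wA_v-\lambda v)^l\,\dd v .
\end{gather*}
For $\Re z\le C$, the Taylor polynomials of $\e^z$ of degrees $k$ and $k-1$ have
errors $O(|z|^r)$ and $O(|z|^{r-1})$. The truncation acts only where
$\varrho U_j>1$, and there $(\varrho U_j)^l$ increases with $l$. Proposition
\ref{cycles}(3) therefore gives, for $|\lambda|\le\varrho$,
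\begin{equation}\label{taylor}
|F-\mathsf F|\le C\varrho^r,\qquad|F_x-\mathsf F_x|\le CV(x)\varrho^r,\qquad
|F'-\partial_\lambda\mathsf F|+|G-\mathsf G|\le C\varrho^{r-1}.
\end{equation}
At the origin, $\mathsf F=\mathsf F_x=1$, $\mathsf G=-\partial_\lambda\mathsf F=m$,
$\partial_w\mathsf F=0$ and $\partial_w^2\mathsf F=m\sigma_*^2$. Let $\Lambda$ be
the analytic solution of $\mathsf F(w,\Lambda(w))=1$ with $\Lambda(0)=0$, and put
\[
H_x(w)=\frac{\mathsf F_x\mathsf G}{-\partial_\lambda\mathsf F}\big(w,\Lambda(w)\big).
\]
These functions have the three stated properties.

By \eqref{taylor}, $\mathsf F(w,\lambda_*)=1+O(\varrho^r)$. Since
$|\partial_\lambda\mathsf F+m|\le m/2$ near the origin, it follows that
$|\lambda_*-\Lambda(w)|\le C\varrho^r$. Also $\Re\Lambda(w)\le0$, as $w$ is small
and imaginary. Hence $|\e^{t\lambda_*}-\e^{t\Lambda(w)}|\le Ct\varrho^r$. The
fraction in \eqref{residue} equals $H_x(w)+O(V(x)\varrho^{r-1})$, and
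$\varrho^{r-1}\le t\varrho^r$. Now \eqref{trunc} and \eqref{residue} give the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CLT}]
Fix $s\in(2,r)$ and a small $\vv>0$ with $(2r+s+2)\vv\le(r-s)/2$.

\emph{Step 1: the polynomials.} For $\theta\in\R$, expand in powers of $\eta$:
\begin{equation}\label{poly}
H_x(i\eta\theta/\sigma_*)\exp\big(\eta^{-2}\Lambda(i\eta\theta/\sigma_*)
+\theta^2/2\big)=1+\sum_{j\ge1}\eta^j\,\Pi^x_j(i\theta).
\end{equation}
Each $\Pi_j^x$ is a real polynomial of degree at most $3j$ with coefficients
$O(V(x))$. Define $Q_j^x$ by $Q_j^x\varphi=\Pi_j^x(-\dd/\dd z)\varphi$. Then
$Q_j^x\varphi$ has Fourier transform $\Pi_j^x(i\theta)\e^{-\theta^2/2}$. Write
$\Psi=\Psi_{t,x}^{k-2}$.

The left side of \eqref{poly} is analytic in $\eta$ and bounded by $CV(x)$ on
$|\eta|\le c(1+|\theta|)^{-3}$. Let $\eta=t^{-1/2}$ and $|\theta|\le\sigma_*t^\vv$,
with $t$ large. By Cauchy's estimates, the terms with $j\ge k-1$ sum to at most
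$CV(x)t^{-(k-1)/2}(1+|\theta|)^{3(k-1)}$. Since $k-1>r-2$, Proposition \ref{low}
gives
\begin{equation}\label{lowfreq}
\big|\E_x\e^{i\theta\bar A_t}-\widehat\Psi(\theta)\big|\le CV(x)t^{1-r/2+2r\vv},
\qquad|\theta|\le\sigma_*t^\vv .
\end{equation}

\emph{Step 2: the tails.} Let $\eta_j$ be centered i.i.d.\ variables with finite
$r$-th moment. The Fuk--Nagaev inequality \cite[Corollary 1.8]{Na}, combined with
Etemadi's maximal inequality, states that
\begin{equation}\label{FN}
\P\Big(\max_{j\le n}|\eta_1+\dots+\eta_j|\ge y\Big)\le Cny^{-r}+C\e^{-cy^2/n},
\qquad y>0 .
\end{equation}
With $n'=\lceil t/j_0\rceil$ we have
$|A_t|\le\max_{j\le n'}|Y_1+\dots+Y_j|+2K_f\max_{0\le j\le n'}U_j$. Therefore
\begin{equation}\label{tail}
\P_x(|\bar A_t|>y)\le CV(x)t^{1-r/2}y^{-r}+C\e^{-cy^2},\qquad t\ge1,\ y>0 .
\end{equation}
In particular $\E_x|\bar A_t|^s\le CV(x)$, which proves \eqref{main} for bounded
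$t$. From now on $t$ is large. By \eqref{tail} and the Gaussian decay of $\Psi$,
the region $\{|z|>t^\vv\}$ contributes at most $CV(x)t^{1-r/2}$ to
$\|\mathcal L_{t,x}-\Psi\|_s$.

\emph{Step 3: high frequencies.} Let $N=\lfloor t/(2m)\rfloor$ and
$\mathcal E=\{T_N\le t\}$. By \eqref{FN},
\begin{equation}\label{few}
\P_x(\mathcal E^c)\le\P_x(\tau_0>t/4)+\P\Big(\sum_{j=1}^N(\tau_j-m)>t/4\Big)
\le CV(x)t^{1-r}.
\end{equation}
On $\mathcal E$ we have
$A_t=\sum_{j=0}^NY_j''+\sum_{j=0}^NY_j'+\int_0^{t-T_N}f(X_{T_N+v})\,\dd v$. By
Proposition \ref{cycles}, the first sum is independent of the triple formed by
$T_N$, the second sum and $X_{T_N+\cdot}$. Hence
\[
\big|\E_x[\e^{i\xi A_t};\mathcal E]\big|\le\mathsf s(\xi)^{N+1},\qquad
\mathsf s(\xi):=\Big|\frac{\sin(|I|\xi/2)}{|I|\xi/2}\Big| .
\]
Now $\mathsf s(\xi)\le\e^{-c(\xi^2\wedge1)}$ and $\mathsf s^2$ is integrable, so
\begin{equation}\label{highfreq}
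\int_{|\theta|>\sigma_*t^\vv}\big|\E_x[\e^{i\theta\bar A_t};\mathcal E]\big|
\,\dd\theta\le C\sqrt t\,\e^{-ct^{2\vv}}.
\end{equation}

\emph{Step 4: inversion.} By \eqref{highfreq}, the measure
$\P_x(\bar A_t\in\cdot\,,\mathcal E)$ has a density $h_t$. Fourier inversion,
\eqref{lowfreq}, \eqref{few}, \eqref{highfreq} and the Gaussian decay of
$\widehat\Psi$ give
\[
\sup_z|h_t(z)-\Psi(z)|\le CV(x)t^{1-r/2+(2r+1)\vv}.
\]
So the region $\{|z|\le t^\vv\}$ contributes to $\|\mathcal L_{t,x}-\Psi\|_s$ at
most
\[
Ct^{(s+1)\vv}\sup|h_t-\Psi|+Ct^{s\vv}\P_x(\mathcal E^c)
\le CV(x)t^{1-r/2+(2r+s+2)\vv}\le CV(x)t^{1-s/2}.
\]
Together with Step 2, this proves \eqref{main}. For \eqref{main2}, apply
\eqref{main} with $s\vee(n+3)$ in place of $s$ and move the terms with $j>n$ into
the remainder.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{s4}

Part (2) rests on a lower bound for the tail, caused by one long excursion. For
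$r_0<2$ the same mechanism leads to stable limits; see \cite{Be}.

\begin{proposition}\label{excursion}
In the setting of Theorem \ref{sharp}$(2)$, for $\vv\in(0,1/2)$ and large $t$,
\[
\P_0\big(|A_t|\ge2^{-p}t^{1/2+\vv}\big)\ge c\,t^{1-r_0/2-r_0\vv}.
\]
\end{proposition}

\begin{proof}
Let $\rho=t^{(1/2+\vv)/(p+2)}$, so that $\rho^2=o(t)$ and
$\rho^{\beta_0}=t^{r_0(1/2+\vv)}\ge t$. Let $\varsigma$ be the hitting time of
$\{\pm\rho\}$. The density of $\mu$ is proportional to
$\mathfrak m(x)=(1\vee|x|)^{1-\beta_0}$. The function
\[
g(x)=2\int_0^x\frac1{\mathfrak m(y)}\int_0^y\mathfrak m(v)\,\dd v\,\dd y
\]
has a locally Lipschitz derivative. It satisfies $\mathscr Lg=1$ a.e.\ and
$0\le g(x)\le C(1+|x|)^{\beta_0}$. Integrating \eqref{H2} in $y$ against $\mu$
gives $P_1(0,\cdot)\le C\mu$, and hence $P_{t/2}(0,\cdot)\le C\mu$ for $t\ge2$. By
It\^o's formula,
\[
\tfrac t2\,\P_0(\varsigma>t/2)\le\E_0\,g(X_{\varsigma\wedge(t/2)})
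\le C\rho^{\beta_0}\P_0(\varsigma\le t/2)+C\int_{-\rho}^\rho g\,\mathfrak m\,\dd x .
\]
The last term is $O(\rho^2)=o(t)$. It follows that
$\P_0(\varsigma\le t/2)\ge ct\rho^{-\beta_0}$.

On $\{|x|\ge1\}$ the equation is invariant under Brownian scaling. So, starting
from $\pm\rho$, the process stays in $\{|x|>\rho/2\}$ for time $\rho^2\le t/2$ with
a positive probability that does not depend on $\rho$.

Cut the path at its successive returns to $0$ after a visit to $\{\pm1\}$. On each
piece $f(X)$ does not change sign. Write $A_t=\sum_la_l$, where $a_l$ is the
contribution of the $l$-th piece up to time $t$. We have shown that
\[
\P_0\big(\max_l|a_l|\ge2^{-p}\rho^{p+2}\big)\ge ct\rho^{-\beta_0}.
\]
The pieces are i.i.d., and symmetric because $b$ is odd. Multiplying them by
independent fair signs $\epsilon_l$ thus preserves the law of $X$. As $f$ is odd,
it turns $A_t$ into $\sum_l\epsilon_la_l$. Flipping the sign of the largest term
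shows that $|\sum_l\epsilon_la_l|\ge\max_l|a_l|$ with conditional probability at
least $1/2$. This gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) By \eqref{poly},
\[
Q_1^x(z)=\frac{H_x'(0)}{\sigma_*}z+\frac{\Lambda'''(0)}{6\sigma_*^3}(z^3-3z).
\]
Apply \eqref{main} with $s\in(3,r)$ to the function $z$. We get
$\E_xA_t\to H_x'(0)$ and $\sup_{t\ge1}|\E_xA_t|\le CV(x)$. So $R_f(x)=H_x'(0)$.
The same estimate gives
$\sqrt t\,\|\mathcal L_{t,x}-\varphi\|_{\rm K}\to\|Q_1^x\varphi\|_{\rm K}$, which
is positive if $R_f(x)\ne0$.

The Markov property, \eqref{lyap} and dominated convergence give
$R_f(x)=\E_xA_h+P_hR_f(x)$. Suppose that $R_f=0$ $\mu$-a.e. Then, for each $h>0$,
$\E_xA_h=0$ for $\mu$-a.e.\ $x$. By stationarity the variables $A_h/h$ are
uniformly integrable under $\P_\mu$, so \eqref{local} also holds in $L^1(\P_\mu)$.
This forces $f=0$ $\mu$-a.e., contrary to $({\bf H}_f)$.

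(2) Here $\Gamma_\beta(x)=\beta-\beta_0$ for $|x|\ge1$, and $\mu(f)=0$ by symmetry.
So the assumptions hold for every $r\in(2,r_0)$. The measure $|\Psi_t|$ gives mass
$O(\e^{-ct^{2\vv}})$ to $\{|z|\ge2^{-p}t^\vv/\sigma_*\}$. Proposition
\ref{excursion} therefore yields
$\|\mathcal L_{t,0}-\Psi_t\|_{\rm K}\ge ct^{1-r_0/2-r_0\vv}$ for large $t$. It
remains to choose $\vv<(s-r_0)/(2r_0)$.
\end{proof}

\end{document}
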